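# Hawking radiation by cold spherically-symmetric static black holes for all spins: uniform analytical limits and the polymerized dark matter window

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the low energy greybody factors of massless fields of spins $(0,1/2,1,2)$, for every multipole, on a general class of spherically-symmetric static black holes (BHs). The formula includes the first subleading correction. We prove that its relative error is of second order in the energy, up to logarithms, uniformly down to zero temperature. For polymerized BHs we obtain the photon and spin 2 low energy cross-sections at every value of the polymerization parameter $\varepsilon$. At large $\varepsilon$ the four luminosities scale as $\varepsilon^{-4}$, $\varepsilon^{-8}$, $\varepsilon^{-5-\sqrt{33}}$ and $\varepsilon^{-7-\sqrt{65}}$, with explicit coefficients and no correction of relative order $1/\varepsilon$. Finally, within the usual emission model and for $2\times10^3\le\varepsilon\le10^{12}$, we prove that polymerized BHs heavier than $10^{17}\,{\rm g}/\varepsilon$ radiate less than $10^{-30}$ of their mass per second. The dark matter window allowed by evaporation, previously followed down to $10^{16}$ g, thus reaches $10^5$ g.

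## Introduction

The Hawking radiation (HR) of a black hole [1] is a thermal flux filtered by a potential barrier. For a cold BH nearly all quanta lie far below the top of this barrier, so that the luminosity is set by very small transmission probabilities.

This matters for primordial BHs (PBHs), because HR fixes the lower edge of the mass window in which they can be all the dark matter (DM). Using the potentials of [2], Arbey, Auffinger, Geiller, Livine and Sartini [3] computed numerically the HR of polymerized BHs. They found that the edge expected from AMEGO moves from $10^{18}$ g to $10^{16}$ g at $\varepsilon=10$. They left open the low energy limits for nonzero spin, a discrepancy in the scalar limit, the origin of the strong spin dependence, and the lifetime. Shifts of about one order of magnitude have since been found for other regular BHs [4], and quasi-extremal PBHs were proposed as DM in [5].

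The analytical study of greybody factors goes back to the matching calculations of Page and Unruh [6]. Das, Gibbons and Mathur [7] found the zero energy limits for spins $0$ and $1/2$ in general spherical metrics. Thermal Gamma-function factors are familiar from charged and rotating BHs [8]. Three recent works are closest to ours:

- Kováčik [9] matched the leading power law for exactly extremal $tr$-symmetric regular BHs, leaving the order of the error undetermined for $l>0$.
- Zou, Yuan and Cao [10] obtained the first subleading correction for the Maxwell dipole of the near-extremal Hayward BH.
- Bonelli, Prieto-Varela and Tanzini [11] treated scalars on Reissner–Nordström BHs with Heun connection formulas.

Here we prove one formula through first subleading order for all four spins, all multipoles and general metric functions, with an error uniform in the temperature. This uniformity allows us to integrate it over the thermal spectrum. We then solve the polymerized case and derive an explicit constraint.

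Section 1 states the general result and Section 2 describes the metrics. Section 3 contains the emission laws and the mass window. The longer proofs are in the appendices. We set $G=c=\hbar=k_{\rm B}=1$.

## 1. General equations

### 1.1 Short-ranged potentials

We consider metrics ${\rm d}s^2=-G\,{\rm d}t^2+{\rm d}r^2/F+H\,{\rm d}\Omega^2$ with event horizon at $r_+$ and tortoise coordinate $x$. Let $\Delta=(r-r_+)(r-r_-)$ with $0\le r_-<r_+$, and define $N(r)$ and $w(r)$ by
$$
\frac{{\rm d}x}{{\rm d}r}=\frac1{\sqrt{FG}}=\frac N\Delta,\qquad u\equiv\sqrt{\frac GH}=\frac{w\sqrt\Delta}{N}. \tag{1.1}
$$
An index $+$ denotes evaluation at $r_+$. With $b=(r_+-r_-)/2$, the surface gravity is $\kappa=2\pi T=b/N_+$.

We call a family of metrics *admissible* if two conditions hold uniformly over the family.

1. As functions of $y=r_+/r\in[0,1]$, the quantities $N/r^2$, $H/r^2$ and $w$ equal $1$ at $y=0$, are bounded in $C^4$, and are bounded below by a positive constant.
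2. Each metric is assigned a bounded number $\bar w\ge2/3$ with $\bar w=w_+-b\,w'_++O(b^2/r_+^2)$.

The family may approach extremality, $b\to0$.

The radial equation is $\partial_x^2Z+(\omega^2-V)Z=0$, and the potentials of [2] can be written as
$$
V=\nu u^2+\frac{\partial_x^2\Lambda}{\Lambda}\quad(s=0,1,2),\qquad V=k^2u^2+k\,\partial_xu\quad(s=\tfrac12). \tag{1.2}
$$
Here $\Lambda=H^{(1-s)/2}$, $\nu=(l+s)(l+1-s)$, $k=l+\frac12$ and $l=s,s+1,\dots$ As in [3], spin 2 refers to this equation, without coupling to perturbations of the effective source.

### 1.2 Greybody factors and low energy limit

We write $\Gamma_{sl}$ for the transmission probability and $\Gamma(\cdot)$ for Euler's function. The luminosity of one degree of freedom is
$$
\mathcal L_s=\sum_l\frac{2l+1}{2\pi}\int_0^\infty\frac{\omega\,\Gamma_{sl}(\omega)\,{\rm d}\omega}{e^{\omega/T}-(-1)^{2s}}. \tag{1.3}
$$
Each mode carries three indices:

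| | $L$ | $c$ | $\alpha\ge0$ |
|---|---|---|---|
| bosons | $l$ | $1$ | $\alpha(\alpha+1)=\nu\bar w^2$ |
| fermions | $l-\frac12$ | $\frac12$ | $\alpha=k\bar w$ |

We define the length $\rho_\infty$ by ${\rm d}x/{\rm d}r=1+\rho_\infty/r+O(r^{-2})$. We set $\rho_{\rm H}=N'_+$, except for the scalar monopole, for which $\rho_{\rm H}=N_+H'_+/H_+$.

Let $\varphi$ be the solution at $\omega=0$ which tends to $1$ on the horizon. It defines a constant $B$ through $\varphi\sim Br^{L+1}$ at infinity. Two cases are elementary:
$$
\varphi=\sqrt{H/H_+}\quad(s=l=0),\qquad \varphi=\exp\Big(k\int_{-\infty}^xu\,{\rm d}x\Big)\quad(s=\tfrac12). \tag{1.4}
$$
The symbol $\tilde O$ means $O$ up to a fixed power of the logarithms of the variables involved.

**Theorem 1.** *Fix $(s,l)$. Uniformly over an admissible family, as $\omega r_+\to0$,*
$$
\Gamma_{sl}=\frac{4\,\omega^{2L+2}\,e^{\pi\rho_\infty\omega}}{[(2L+1)!!]^2B^2}\left|\frac{\Gamma(c)\,\Gamma(c+\alpha+i\omega/\kappa-i\rho_{\rm H}\omega)}{\Gamma(c+\alpha)\,\Gamma(c+i\omega/\kappa)}\right|^2\Big[1+\tilde O(\omega^2r_+^2)\Big]. \tag{1.5}
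$$
*Moreover, $Br_+^{L+1}(\kappa r_+)^\alpha$ lies between two positive constants.*

*As $\kappa r_+\to0$, inserting (1.5) in (1.3) and keeping only $l=s$ gives $\mathcal L_s$ with relative error $\tilde O(\kappa^2r_+^2)$. In particular $r_+^2\mathcal L_s\asymp(\kappa r_+)^{p_s}$, where $p_s=2L+2\alpha+4$ at $l=s$.*

No condition is placed on $\omega/\kappa$. The first part is proved in Appendix A and the second in Appendix B.

## 2. Examples of metrics

### 2.1 Charged and regular black holes

If $F=G$ and $H=r^2$, then $N=\Delta/G$ and $w=\sqrt N/r$. Reissner–Nordström BHs have $N=r^2$ and $\bar w=1$. Near-extremal Hayward and Bardeen BHs are also admissible. At extremality $\bar w$ is the ratio of the AdS$_2$ radius to $r_+$, which for these two metrics is $1$ and $\sqrt{3/2}$ respectively [9].

### 2.2 Polymerized black holes

In our variables, the metric of [12] studied in [3] is
$$
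N=H=r^2+\frac{a_0^2}{r^2},\qquad w=1+\frac{r_0}r,\qquad r_0=Pr_+,\qquad r_-=P^2r_+,\qquad P=\frac{\sqrt{1+\varepsilon^2}-1}{\sqrt{1+\varepsilon^2}+1}. \tag{2.1}
$$
Its ADM mass is $M=r_+(1+P)^2/2$. Since
$$
w_+-bw'_+=1+P+\tfrac12P(1-P^2)=2+O\big((1-P)^2\big),
$$
the whole family $0\le\varepsilon<\infty$ with bounded $a_0/r_+^2$ is admissible, with $\bar w=2$. We have $\rho_\infty=r_++r_-$ and $\rho_{\rm H}=H'_+$. We will also use
$$
r_0=\frac M2\,\frac{\varepsilon^2}{1+\varepsilon^2},\qquad \frac{r_0}b=\frac{\varepsilon^2}{2\sqrt{1+\varepsilon^2}}. \tag{2.2}
$$

## 3. Results and discussion

### 3.1 Charged and regular black holes

For Reissner–Nordström BHs, (1.4) gives $B=1/r_+$ and $B=4/(r_+-r_-)$ for the lowest scalar and Dirac modes. The photon dipole has $\varphi\propto r^2-r_+r_-$, so $1/B=r_+(r_+-r_-)$. These values reproduce the three corresponding limits quoted in [3]. For spin 2, Theorem 1 gives $B^{-2}\asymp(r_+-r_-)^{\sqrt{17}-1}$ at fixed $r_+$. The cubic law quoted in [3] is therefore only approximate for the potential (1.2).

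The near-extremal luminosity exponents are:

| | $p_0$ | $p_{1/2}$ | $p_1$ | $p_2$ |
|---|---|---|---|---|
| Reissner–Nordström, Hayward | $4$ | $6$ | $8$ | $7+\sqrt{17}$ |
| Bardeen | $4$ | $4+\sqrt6$ | $5+\sqrt{13}$ | $12$ |
| polymerized | $4$ | $8$ | $5+\sqrt{33}$ | $7+\sqrt{65}$ |

Because (1.5) is uniform, we may also let $\kappa\to0$ at fixed $\omega$. The potentials converge in $L^1({\rm d}x)$, and Stirling's formula gives for the extremal BH
$$
\Gamma_{sl}\propto\omega^{2L+2\alpha+2}\big[1+\pi(\rho_{\rm H}+\rho_\infty)\,\omega+\tilde O(\omega^2r_+^2)\big].
$$
The leading power is that of [9]. The correction left undetermined there is thus linear in $\omega$, with an explicit coefficient.

### 3.2 Polymerized black holes

**Zero energy limits.** Following [3], let $\beta_s$ be the limit as $\omega\to0$ of the cross-section divided by that of a Schwarzschild BH of radius $r_{\rm S}=2M$. Differentiation shows that
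$$
\exp\int_{-\infty}^xu\,{\rm d}x=\frac{(\sqrt\Delta+r-r_0)^2}{(1-P)^2\,r_+\,r}. \tag{3.1}
$$
Hence $B=[4/(r_+(1-P)^2)]^k=(\varepsilon^2/r_0)^k$ for all Dirac modes and any $a_0$. Together with (1.4) this gives
$$
\beta_0=\frac{H_+}{r_{\rm S}^2},\qquad\beta_{1/2}=\frac1{(1+\varepsilon^2)^2}.
$$
Both are instances of the general results of [7]. The scalar formula of [13] used in [3] has an additional factor $1+P^2$. This accounts for a discrepancy of order unity at large $\varepsilon$, as noticed in [3].

From now on we take $a_0=0$, as in the large $\varepsilon$ spectra of [3]. For $s=1,2$ we write $\varphi=r\psi/r_+$. The static equation becomes
$$
(\Delta\psi')'=q\,\psi,\qquad q=\nu w^2-\frac{s\Delta'}r+\frac{s(s+1)\Delta}{r^2},\qquad\psi(r_+)=1. \tag{3.2}
$$
Its exponents are $(0,0)$ at $r_\pm$ and $\frac12\pm\gamma$ at $r=0$, where $\gamma=\sqrt{\nu+(s+\frac12)^2}$. At infinity the solutions behave as $r^l$ and $r^{-l-1}$.

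We put $v=(r-r_+)/(r-r_-)$ and $\psi=(1-P^2v)^{\gamma+1/2}(1-v)^{-l}\sum_jd_jv^j$. The series solves Heun's equation, with
$$
\begin{aligned}
d_0&=1,\qquad d_1=\nu(1+P)^2+(\gamma+s+\tfrac12)P^2-l-s,\\
(j+1)^2d_{j+1}&=\big[j^2(1+P^2)+j\big((1+2\gamma)P^2-2l\big)+d_1\big]d_j-P^2\big(j+\gamma-l-\tfrac12\big)^2d_{j-1}.
\end{aligned}
$$
The nearest singular point is $v=1$, with exponents $0$ and $2l+1$. Thus $d_j=O(j^{-2l-2})$, and the series converges there. For every $\varepsilon$ we obtain
$$
B=\frac{(1-P^2)^{\gamma+1/2-l}}{r_+^{l+1}}\sum_{j\ge0}d_j,\qquad\beta_s=\big(B\,r_{\rm S}^{s+1}\big)^{-2}\Big|_{l=s}. \tag{3.3}
$$
These are the photon and spin 2 limits which were known only numerically in [3].

**Large polymerization parameter.** Take $l=s$, and define $\mathcal B_0=1$, $\mathcal B_{1/2}=4$ and
$$
\mathcal B_s=\frac{2^\alpha\,\Gamma(\alpha+\frac12)}{\sqrt\pi\,\Gamma(\alpha+1)}\;\frac{(2s)!\;\Gamma(2\alpha+2)}{\Gamma(\alpha+s+\frac32+\gamma)\,\Gamma(\alpha+s+\frac32-\gamma)}\qquad(s=1,2). \tag{3.4}
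$$
Here $(2\alpha+1,2\gamma)=(\sqrt{33},\sqrt{17})$ for $s=1$ and $(\sqrt{65},\sqrt{41})$ for $s=2$.

**Theorem 2.** *As $\varepsilon\to\infty$,*
$$
\mathcal L_s=\frac{\mathcal C_s}{M^2\,\varepsilon^{p_s}}\big[1+\tilde O(\varepsilon^{-2})\big],\qquad(p_0,p_{1/2},p_1,p_2)=(4,\ 8,\ 5+\sqrt{33},\ 7+\sqrt{65}), \tag{3.5}
$$
*where*
$$
\mathcal C_s=\frac{2^{p_s+3}(2s+1)}{\pi[(2L+1)!!]^2\,\mathcal B_s^2}\int_0^\infty\left|\frac{\Gamma(c)\,\Gamma(c+\alpha+i\Omega)}{\Gamma(c+\alpha)\,\Gamma(c+i\Omega)}\right|^2\frac{\Omega^{2L+3}\,{\rm d}\Omega}{e^{2\pi\Omega}-(-1)^{2s}}.
$$
*In particular $\mathcal C_0=8/(15\pi)$ and $\mathcal C_{1/2}=11513/(2835\pi)$.*

*Proof.* For both statistics, the reflection formula gives
$$
|\Gamma(c+i\Omega)|^2\big(e^{2\pi\Omega}-(-1)^{2s}\big)=2\pi\,\Omega^{2c-1}e^{\pi\Omega}.
$$
Define $1/\bar\kappa=1/\kappa-\rho_{\rm H}=r_0^2/b$. The spectrum given by (1.5) then equals the one obtained by setting $\rho_{\rm H}=\rho_\infty=0$ and replacing $\kappa$ by $\bar\kappa$, multiplied by
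$$
(\kappa/\bar\kappa)^{2c-1}e^{\pi(\rho_\infty-\rho_{\rm H})\omega}=(r_0/r_+)^{4c-2}\,e^{-2\pi b\omega}.
$$
The exponential changes the integral by a relative amount $O(\varepsilon^{-2})$. The other factor combines with $B$ according to
$$
(r_+/r_0)^{2c-1}B=\mathcal B_s\,(\varepsilon/2)^\alpha\,r_0^{-L-1}\big[1+\tilde O(\varepsilon^{-2})\big]. \tag{3.6}
$$
This is exact for $s=0,\frac12$ by (1.4) and (3.1), and is proved for $s=1,2$ in Appendix C. By (2.2), $\bar\kappa r_0=2/\varepsilon$ and $r_0=M/2$ up to relative errors $O(\varepsilon^{-2})$. Theorem 1 now gives (3.5).

For $s=0$ the integral is $1/240$. For $s=\frac12$ the squared modulus is $(1+4\Omega^2)(1+4\Omega^2/9)$, and the integral is $\frac7{1920}+\frac{155}{18144}+\frac{127}{34560}=\frac{11513}{725760}$. ∎

This explains the spin hierarchy seen in [3]. Polymerization creates a long throat with $\bar w=2$, in which every mode except the scalar monopole meets an inverse-square barrier.

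When only massless fields are emitted, the luminosity is exactly proportional to $M^{-2}$, so the lifetime is $M/(3\mathcal L)$. With $n_0\ge1$ real scalars it is asymptotic to $5\pi\varepsilon^4M^3/(8n_0)$. With no scalar and $n_{1/2}\ge1$ fermionic degrees of freedom it is asymptotic to $945\pi\varepsilon^8M^3/(11513\,n_{1/2})$.

### 3.3 Constraints from polymerized black holes

Scalars dominate (3.5), and the lightest known spin 0 particle is the pion. A realistic constraint must therefore include mass thresholds. We adopt the usual prescription [14], in which a massive particle is emitted above its rest energy with the massless greybody factor.

The light species are the photon, the graviton, the neutrinos and $e^\pm$, with $2+2+6+4$ degrees of freedom. All other species have spin in $\{0,\frac12,1,2\}$ and mass at least $100$ MeV. They include the $\pi^0$, of mass $135$ MeV. We allow up to $200$ degrees of freedom in total and call $\mathcal L$ the total luminosity.

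**Theorem 3.** *In this emission model, for $2\times10^3\le\varepsilon\le10^{12}$,*
$$
M\ge\frac{10^{17}\,{\rm g}}\varepsilon\ \Longrightarrow\ \frac{\mathcal L}M<10^{-30}\,{\rm s}^{-1},\qquad\quad M\le\frac{10^{16}\,{\rm g}}\varepsilon\ \Longrightarrow\ \frac{\mathcal L_{\pi^0}}M>\frac{4\times10^{-23}}\varepsilon\,{\rm s}^{-1}.
$$

The proof, in Appendix D, uses only inequalities with explicit constants.

For the galactic center region of [3], $J=1.597\times10^{26}\,{\rm MeV\,cm^{-2}\,sr^{-1}}$ and $\Delta\Omega=2.39\times10^{-2}$ sr. If PBHs are all the DM, the energy flux is $(J\Delta\Omega/4\pi)\,\mathcal L/M$.

In the first case this flux is below $3.1\times10^{-7}\,{\rm MeV\,cm^{-2}\,s^{-1}}$, *summed over all species and energies*. The same number bounds the average of $E^2{\rm d}\Phi/{\rm d}E$ over any e-fold of photon energy, whatever the decays and final state radiation. The AMEGO continuum sensitivity is of order $10^{-6}$ in these units [15]. The window is thus open down to $10^{13}$ g at $\varepsilon=10^4$, and down to $10^5$ g at $\varepsilon=10^{12}$.

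In the second case, for $\varepsilon\le10^7$, the neutral pions alone give a flux above $1.2\times10^{-6}\,{\rm MeV\,cm^{-2}\,s^{-1}}$. For $2\times10^3\le\varepsilon\le10^7$, the mass at which $\mathcal L/M=10^{-30}\,{\rm s}^{-1}$ is therefore located within a factor of ten.

The mass read off from the Newtonian potential of (2.1) is $M/(1+\varepsilon^2)$. If this mass, or $r_+/2$, is taken as the PBH mass, a given numerical value corresponds to a larger and dimmer BH. The first implication of Theorem 3 then holds *a fortiori*.

## Conclusion

We have proved a low energy formula for greybody factors of all spins, with a second-order error uniform in the temperature. It reduces the HR of a cold BH to one static coefficient per mode and a few geometric parameters. For polymerized BHs this yields explicit emission laws and lifetimes. Separate explicit bounds extend the DM window eleven orders of magnitude below the lowest edge found in [3].

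These results concern test fields on the metric (2.1), with $\varepsilon$ a free parameter as in [3]. Large $\varepsilon$ would be excluded if the same metric also described the Sun [16]. Quantum fluctuations of the throat and the finite size of hadrons are neglected. We have not made the constants in the $\tilde O$ terms explicit, so the range $10<\varepsilon<2\times10^3$ is not covered by a numerical bound.

## Appendix A. Proof of the low energy formula

We set $r_+=1$ and $\Omega=\omega/\kappa$. The variable $t>0$ is a tortoise distance increasing towards one end of the line. All constants are uniform over the family.

### A.1 Reference potentials

Let $S(t)=\kappa/\sinh\kappa t$, so that $S^{(j)}=O(t^{-j-1})$. The reference potentials are
$$
U=\alpha(\alpha+1)S^2\quad\text{(bosonic)},\qquad U=\alpha^2S^2-\alpha S'\quad\text{(fermionic)}.
$$
We need only $\alpha=0$ and $\alpha\ge\frac12$, because $\bar w\ge2/3$. For spatial infinity we use the bosonic $U$ with $\kappa=0$, $S=1/t$ and $\alpha=L$.

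Let $e_\omega\sim e^{i\omega t}$ solve $e''=(U-\omega^2)e$. Let $e_0\to1$ be the static solution, with $e_0=t^{-L}$ when $\kappa=0$. For $0<t\le t'$ put $E_\omega(t,t')=e_\omega(t')^2/e_\omega(t)^2$ and $\mu(t')=\min(1,\omega t')$. We claim that
$$
|E_\omega|\le1,\qquad E_\omega-E_0=O(\mu),\qquad{\rm Re}\,E_\omega-E_0=\tilde O(\mu^2). \tag{A.1}
$$
This is clear for $\alpha=0$, so let $\alpha\ge\frac12$.

The first bound is a classical monotonicity property [17], which we can check directly. The function $m=|e_\omega|^2$ obeys $m'''=4(U-\omega^2)m'+2U'm$. Expanding $U$ and $m$ in powers of $e^{-\kappa t}$ gives
$$
n(n^2\kappa^2+4\omega^2)\,m_n=\sum_{j=1}^n(4n-2j)\,U_j\,m_{n-j}.
$$
All $U_j$ are nonnegative, hence so are all $m_n$. Thus $|e_\omega|$ decreases to $1$. The case $\kappa=0$ follows by a limit.

Next let $D=\partial_t\ln(e_\omega/e_0)$. We have $D(1/\omega)=O(\omega)$. Indeed, Gronwall's inequality and $U=O(t^{-2})$ give $e'_\omega=O(\omega)$ there, and $|e_0'/e_0|\le\sqrt U$ because $U$ decreases. The equation and flux conservation imply
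$$
(e_\omega e_0D)'=-\omega^2e_\omega e_0,\qquad(|e_\omega|e_0\,{\rm Re}\,D)'=-\omega^2\big(1-|e_\omega|^{-4}\big)|e_\omega|e_0. \tag{A.2}
$$
The first identity and monotonicity give $D=O(\omega)$ for all $t\le1/\omega$.

Put $t_1=1/\max(\omega,\kappa)$. On $[t_1,1/\omega]$ we have ${\rm Re}\,D=O(\omega^2t)$. If $\omega\ge\kappa$, this was just shown. If $\kappa>\omega$, integrating the second identity from infinity gives first ${\rm Re}\,D\ge0$. Hence $1\le|e_\omega|\le e_0=1+O(e^{-\kappa t})$ for $t\ge t_1$, and the same integral then gives ${\rm Re}\,D=O(\omega^2/\kappa)$.

For $t<t_1$, both $e_0$ and $|e_\omega|$ vary as $t^{-\alpha}$ up to bounded factors. The second identity gives
$$
|{\rm Re}\,D|\le C\omega^2\Big[t_1(t/t_1)^{2\alpha}+\int_t^{t_1}(t/t')^{2\alpha}{\rm d}t'\Big]=\tilde O(\omega^2t). \tag{A.3}
$$
Since $E_\omega=E_0\exp(2\int_t^{t'}D)$, this proves (A.1) for $t'\le1/\omega$. For larger $t'$ it follows from $|E_\omega|\le1$.

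### A.2 Perturbation on a half-line

Let $V=U+\delta V$ with $\delta V=\tilde O(t^{-3})$. Fix $t_0$ such that $\int_{t_0}^\infty t|\delta V|\le\frac14$. The solutions with the same asymptotics as $e_\omega$ are $Z_\omega=e_\omega f_\omega$, where
$$
f_\omega(t)=1+\int_t^\infty K_\omega\,\delta V f_\omega\,{\rm d}t',\qquad K_\omega(t,t')=\int_t^{t'}E_\omega(t'',t')\,{\rm d}t''. \tag{A.4}
$$
As $|K_\omega|\le t'$, iteration gives $|f_\omega-1|\le\frac13$ and $f_\omega-1=\tilde O(1/t)$. The first variation of $\ln|Z_\omega/Z_0|(t)$ with respect to the potential is
$$
I_t[\delta V]={\rm Re}\int_t^\infty(K_\omega-K_0)\,\delta V\,{\rm d}t'.
$$
By (A.1),
$$
I_t=\tilde O(\omega),\qquad\partial_tI_t=\tilde O(\omega^2),\qquad I_{t_0}[\delta V]=\tilde O(\omega^2)\ \text{ if }\ \delta V=\tilde O(t^{-4}). \tag{A.5}
$$

The difference $g=f_\omega-f_0$ satisfies $g=h+\int K_0\,\delta V g$, with $h=\int(K_\omega-K_0)\,\delta Vf_\omega$. By (A.1), $h$ and $h'$ are $\tilde O(\omega)$, and hence so are $g$ and $g'$.

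Now insert $f_\omega=1+(f_0-1)+g$ in $h$. Since $f_0-1$ is real and $\tilde O(1/t')$, we get ${\rm Re}\,h=I_t+\tilde O(\omega^2)$ and ${\rm Re}\,h'=\tilde O(\omega^2)$.

The function $\hat g={\rm Re}\,g-I_{t_0}f_0$ therefore solves the same integral equation with the source ${\rm Re}\,h-I_{t_0}=\tilde O(\omega\mu(t))$. Multiplying that equation by $t|\delta V|$ and integrating gives $\int_{t_0}^\infty t|\delta V\hat g|=\tilde O(\omega^2)$. Hence $\hat g(t_0)$ and $\hat g'(t_0)$ are $\tilde O(\omega^2)$.

Let $\mathcal J=\lim_{t\to0}|e_\omega/e_0|$. Using (A.3), we conclude that at $t=t_0$
$$
\Big|\frac{Z_\omega}{Z_0}\Big|=\mathcal J\,e^{I_{t_0}[\delta V]}\big[1+\tilde O(\omega^2)\big],\qquad\frac{Z'_\omega}{Z_\omega}-\frac{Z_0'}{Z_0}=i\,\tilde O(\omega)+\tilde O(\omega^2), \tag{A.6}
$$
where the $\tilde O$ terms are real.

### A.3 Two solvable deformations

Put $\zeta=e^{-2\kappa\tau}$ and $\chi(\tau)=\ln[(1-\zeta)/2\kappa]$. Then $\chi'=\kappa(\coth\kappa\tau-1)\le1/\tau$ and $\chi''=-S^2$. We deform the reference problems through ${\rm d}t=n\,{\rm d}\tau$, with $t=\tau+\rho\chi(\tau)+O(\rho^2)$.

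*Bosons.* Take $n^2=1+2\rho\chi'$ and $Z=\sqrt n\,\psi$, with $\partial_\tau^2\psi+[\omega^2n^2-U(\tau)]\psi=0$. The potential in the variable $t$ is $U+\rho\dot V+O(\rho^2)$, where
$$
\dot V=-\chi U'-2\chi'U+\tfrac12\chi'''.
$$
With $\Omega_\pm=\frac\Omega2(1\pm\sqrt{1-4\rho\kappa})$, the solution is
$$
\psi=\zeta^{-i\Omega/2}(1-\zeta)^{-\alpha}\,{}_2F_1(-\alpha-i\Omega_+,-\alpha-i\Omega_-;1-i\Omega;\zeta).
$$
At $\zeta=1$ the hypergeometric factor equals
$$
\frac{\Gamma(1-i\Omega)\,\Gamma(1+2\alpha)}{\Gamma(1+\alpha-i\Omega_+)\,\Gamma(1+\alpha-i\Omega_-)}.
$$
To first order in $\rho$, $\Omega_+=\Omega-\rho\omega$ and $\Omega_-=\rho\omega$.

*Fermions.* Take $n=1+\rho\chi'$ and $V=W^2-\partial_tW$, where
$$
W=\alpha S(\tau)/n=\alpha\big[S-\rho(\chi S)'\big](t)+O(\rho^2).
$$
This defines $\dot V$. Then $Z=\psi_++\psi_-$ with $\partial_\tau\psi_\pm=\pm i\omega n\psi_\pm-\alpha S\psi_\mp$. With $\eta=\rho\omega$ and $\tilde\alpha=\sqrt{\alpha^2-\eta^2}$,
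$$
\psi_+=\zeta^{-i\Omega/2}(1-\zeta)^{-\tilde\alpha}\,{}_2F_1\big(-\tilde\alpha-i\eta,\ \tfrac12-\tilde\alpha-i\Omega+i\eta;\ \tfrac12-i\Omega;\ \zeta\big).
$$
At $\zeta=1$ we have $\psi_-/\psi_+=(\tilde\alpha+i\eta)/\alpha$, and the hypergeometric factor equals
$$
\frac{\Gamma(\frac12-i\Omega)\,\Gamma(2\tilde\alpha)}{\Gamma(\frac12+\tilde\alpha-i\Omega+i\eta)\,\Gamma(\tilde\alpha-i\eta)}.
$$

In both cases these limits are locally uniform in complex $\rho$, so they commute with $\partial_\rho$. Differentiating at fixed $t$ instead of fixed $\tau$ adds a term $-\chi\,{\rm Re}\,D$, which vanishes as $t\to0$. Let $\mathcal F(\rho)$ be the squared modulus in (1.5) with $\rho_{\rm H}$ replaced by $\rho$. We have obtained
$$
\mathcal J^{-2}=\mathcal F(0),\qquad-2I_0[\dot V]=\partial_\rho\ln\mathcal F(0)=2\omega\,{\rm Im}\frac{\Gamma'}{\Gamma}(c+\alpha+i\Omega). \tag{A.7}
$$
For $\kappa=0$, the spherical Hankel function gives $\mathcal J=(2L-1)!!\,\omega^{-L}$. Letting $\kappa\to0$ in the second relation, with domination supplied by (A.1), gives $-2I_0[\dot V]=\pi\omega$.

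Since $\dot V=\tilde O(t^{-3})$ for all $t>0$, the bound on $\partial_tI_t$ in (A.5) is integrable down to $t=0$. Also, adding a multiple of $U'$ is an infinitesimal translation. Hence
$$
I_{t_0}[\dot V]=I_0[\dot V]+\tilde O(\omega^2),\qquad I_{t_0}[U']={\rm Re}\,D(t_0)=\tilde O(\omega^2). \tag{A.8}
$$

### A.4 The two ends of the black hole potential

We now show that at each end, for some bounded constant $a$,
$$
V=U+\rho\dot V+aU'+\tilde O(t^{-4}),\qquad\rho=\rho_{\rm H}\ \text{or}\ \rho_\infty. \tag{A.9}
$$

*Horizon.* Define $\tau$ by $z\equiv r-\frac12(r_++r_-)=b\coth\kappa\tau$. Then
$$
\sqrt\Delta=N_+S,\qquad r-r_+=N_+\chi',\qquad zS=-N_+S',\qquad{\rm d}x=-(N/N_+)\,{\rm d}\tau.
$$
We have $N/N_+=1+N'_+\chi'+O(\tau^{-2})$, so we can choose $t=-x+{\rm const}$ with $t=\tau+N_+'\chi+O(1/\tau)$. Moreover $w=\bar w+w'_+z+O(z^2)$ and $z^2S=O(\tau^{-3})$. Taylor expansion gives, with all functions evaluated at $t$,
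$$
u=\bar w\big[S-N'_+(\chi S)'\big]-N_+w'_+S'+\tilde O(t^{-3}),\qquad\frac{\partial_x^2\Lambda}\Lambda=\frac{N_+\Lambda'_+}{\Lambda_+}\chi'''+\tilde O(t^{-4}).
$$
The remainder in $u$ has derivative $\tilde O(t^{-4})$. This proves (A.9) for fermions. It also proves it for bosons with $\nu>0$, because $\chi'''$ is then a multiple of $U'$. For the scalar monopole $U=0$, and $V=\frac12\rho_{\rm H}\chi'''+\tilde O(t^{-4})$ by the definition of $\rho_{\rm H}$.

*Infinity.* Here $\chi=\ln t$. We choose $t=x+{\rm const}=r+\rho_\infty\ln r+O(1/r)$, and we have $V=L(L+1)/r^2+v_3/r^3+O(r^{-4})$. If $L\ge1$, then $t^{-3}$ is a multiple of $U'$ and (A.9) follows. If $L=0$, the potential is $\partial_x^2\sqrt H/\sqrt H$ or $u^2(1-\partial_xu^{-1})$. Both give $v_3=\rho_\infty$, as required by $\dot V=t^{-3}$.

By (A.5)–(A.9), the quantity $|Z_\omega/Z_0|^{-2}$ at $t_0$ equals
$$
\mathcal F(\rho_{\rm H})\quad\text{on the horizon side},\qquad\frac{\omega^{2L}e^{\pi\rho_\infty\omega}}{[(2L-1)!!]^2}\quad\text{on the far side}, \tag{A.10}
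$$
with relative error $\tilde O(\omega^2)$. Here we used $\partial_\rho^2\ln\mathcal F=O(\omega^2)$.

### A.5 The Wronskian

Let $x_1<x_2$ be the two points $t=t_0$. For $t_0$ large, their distance lies between two positive constants. Let $\varphi_\infty\sim r^{-L}$ be the static solution on the far side. Its Wronskian with $\varphi$ has modulus $(2L+1)B$.

By (A.4), $\varphi(x_1)\asymp\kappa^{-\alpha}$, $\varphi_\infty(x_2)\asymp1$, and the logarithmic derivatives are bounded. Thus $B=O(\varphi(x_1))$. For the two cases in (1.4), the opposite bound is read off from those formulas.

For the other bosons, $R=\varphi/\Lambda$ and $R_\infty=\varphi_\infty/\Lambda$ solve $\partial_x(\Lambda^2\partial_xR)=\nu u^2\Lambda^2R$. Hence $R$ increases, and integration over $[x_1,x_2]$ gives $\Lambda^2\partial_xR\,(x_2)\ge\varphi(x_1)/C$. The function $R_\infty$ is positive and tends to zero, so the same equation forces it to decrease. The Wronskian is therefore at least $\Lambda^2R_\infty\partial_xR$ at $x_2$. In all cases $B\asymp\varphi(x_1)\asymp\kappa^{-\alpha}$.

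Finally, normalize the two solutions $Z_\omega$ to $1$ at $x_1$ and $x_2$ respectively. We have just shown that their Wronskian at $\omega=0$ is bounded away from zero. The transfer matrix across $[x_1,x_2]$ is real and differs from the static one by $O(\omega^2)$. By (A.6), the normalized Wronskian changes by $i\tilde O(\omega)+\tilde O(\omega^2)$, so its modulus changes by $\tilde O(\omega^2)$ only.

The greybody factor is $4\omega^2$ divided by the squared modulus of the unnormalized Wronskian. With (A.10), this is (1.5). ∎

## Appendix B. High multipoles

We need a rough estimate, obtained by combining growth inside the barrier with a Gronwall bound outside it, in the spirit of [18].

Let $\lambda=\omega/k$. Suppose that $\{u\ge\lambda\}$ is an interval $[x_1,x_2]$ and that $u$ is monotone on each side of it. Suppose also that $V$ is the fermionic potential, or that $k^2u^2\le V\le2k^2u^2$. Then
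$$
\Gamma_{sl}\le60\,e^{2k(A-\Theta)},\qquad A=\frac1\lambda\int_{u<\lambda}u^2\,{\rm d}x,\qquad\Theta=\int_{x_1}^{x_2}\sqrt{u^2-\lambda^2}\,{\rm d}x. \tag{B.1}
$$

To see this, take the real solution with $Z'=\omega Z$ at $x_1$, and put $\mathcal E=Z^2+Z'^2/\omega^2$. Every real solution obeys $\mathcal E(+\infty)/\mathcal E(-\infty)\le4/\Gamma_{sl}$ and $|\mathcal E'|\le|V|\mathcal E/\omega$. Outside the interval, $\int|V|/\omega\le2kA+2$.

Inside the interval, set $X=2ZZ'/\omega$ for bosons. For fermions set $X=Z^2-Y^2$, with $Y=(Z'-kuZ)/\omega$. Then, respectively,
$$
X'=\tfrac2\omega\big[Z'^2+(V-\omega^2)Z^2\big],\qquad X'=2ku(Z^2+Y^2)+4\omega ZY.
$$
Both expressions are at least $2k\sqrt{u^2-\lambda^2}\,X$. Since $X\le\mathcal E$ and $X(x_1)\ge\mathcal E(x_1)/2$, we get (B.1) with the constant $8e^2<60$.

Note also that
$$
\Theta\ge\int\big(u-\lambda^2/u\big)\,{\rm d}x\quad\text{over any interval}. \tag{B.2}
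$$

In an admissible family, with $r_+=1$, we have $|\partial_x^2\Lambda/\Lambda|\le Cu^2$. For bosons of large $l$ we may therefore take $k^2=2\nu/3$. The function $u$ is $y\sqrt{(1-y)(1-r_-y)}$ times a factor whose logarithm is bounded in $C^1$, so the hypotheses hold for small $\lambda$.

Since $u\ge y(1-y)/C$ and $u^2|{\rm d}x/{\rm d}y|\le C$, we have $A\le C$. Applying (B.2) on $2\le r\le1/\lambda$ gives $\Theta\ge\ln(1/\lambda)-C$. Thus $\Gamma_{sl}\le60\,(C\omega/k)^{2k}$ for large $l$ and small $\omega/k$.

It follows that $\sum_l(2l+1)\Gamma_{sl}=O(1+\omega^2)$, so energies above any fixed $\omega_0$ contribute an exponentially small amount to (1.3). It also follows that the sum over $l>l_1$ is bounded by any prescribed power of $\omega$, once $l_1$ is large enough. By (1.5), each remaining mode contributes an amount of order $\kappa^{2L+2\alpha+4}$. Those with $l>s$ are thus suppressed by at least $\kappa^2$. This completes the proof of Theorem 1. ∎

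## Appendix C. The static coefficient at large $\varepsilon$

We prove (3.6) for $s=1,2$, in units $r_0=1$. Put $z=r-\sqrt{1+b^2}=b\coth b\tau$ and $S=b/\sinh b\tau$. Then (3.2) reads $\partial_\tau^2\psi=S^2q\,\psi$.

The function $q$ is analytic in $(z,b^2)$ near the origin, where it equals $4\nu=\alpha(\alpha+1)$. Since $zS^2=-\frac12(S^2)'$, its term linear in $z$ can be absorbed in a fixed translation $a$:
$$
S^2q=\alpha(\alpha+1)S(\tau+a)^2+\delta V_b,\qquad\delta V_b=O(\tau^{-4}),\qquad\delta V_b-\delta V_0=O\big(\tau^{-4}\min(1,b\tau)^2\big).
$$
The last estimate holds because all the functions involved are even in $b$.

The reference solution is the Legendre function $P_\alpha(\coth\xi)$ with $\xi=b(\tau+a)$. As $\alpha>\frac12$, for $\xi\le1$ it equals
$$
\frac{2^\alpha\,\Gamma(\alpha+\frac12)}{\sqrt\pi\,\Gamma(\alpha+1)}\;\xi^{-\alpha}\big[1+O(\xi^2)\big].
$$
The static kernel $E_0$ therefore differs from its value at $b=0$ by $O(\min(1,b\tau')^2)$. By (A.4), at a fixed large $\tau$ the factor $f_0$ and its derivative differ from their values at $b=0$ by $O(b^2|\ln b|)$.

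From that point to $r=\infty$, the equation and its decaying solution are analytic in $b^2$. Up to a relative error $\tilde O(b^2)$, the quantity $r_+Bb^\alpha$ is thus the constant displayed above times the coefficient of $r^l$ in the $b=0$ solution with $\psi\sim(r-1)^\alpha$. That solution is
$$
\psi=r^l(1-1/r)^\alpha\,{}_2F_1\big(\alpha-l+\tfrac12+\gamma,\ \alpha-l+\tfrac12-\gamma;\ 2\alpha+2;\ 1-1/r\big).
$$
Gauss's summation formula gives the second factor of (3.4), and (2.2) gives (3.6). ∎

## Appendix D. Proof of the mass window

At fixed $\varepsilon$, the products $M^2\mathcal L$ and $M^2\mathcal L_{\pi^0}$ depend on $M$ only through the thresholds, and are nonincreasing. It suffices to treat the two boundary masses.

For $\varepsilon\ge2000$ we have
$$
1-P\le10^{-3},\qquad1-P\le6.3\,Tr_+,\qquad\frac{0.997}{\pi\varepsilon}\le Tr_+\le\frac1{\pi\varepsilon},\qquad0.5\le\frac{r_+}M\le0.502.
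$$
At $M=10^{17}\,{\rm g}/\varepsilon$, the temperature $T=(1-P)(1+P)^3/8\pi M$ lies between $1.68$ and $1.7$ MeV, and $M^3\simeq5.23\times10^{21}\varepsilon^{-3}$ s. We set $r_+=1$ in the radial estimates.

**Bound on the greybody factors.** Let $f=(1-y)(1-P^2y)$. Then $u=y\sqrt f\,(1+Py)$ is log-concave in $y$, and $u^2|{\rm d}x|=(1+Py)^2|{\rm d}y|$.

Put $\vartheta=y(1+P^2-2P^2y)\in[0,1]$. The term $\partial_x^2\Lambda/\Lambda$ equals $y^2f\vartheta$ for $s=0$ and $y^2f(2f-\vartheta)$ for $s=2$. So (B.1) applies to every mode except the scalar monopole, with $k^2=\nu$ for $s=0,1$ and $k^2=\nu-1$ for $s=2$. In all cases $k\ge\max(1,l-1)$.

Let $\lambda\le0.01$. Since $u\ge y(1-y)(1+Py)$, the two points where $u=\lambda$ lie in $y<0.02$ and $y>0.98$. Hence
$$
A\le\frac{1.02}{0.98}+\frac4{0.98\times1.979}<3.2.
$$
We apply (B.2) on $1+\lambda\le r\le1+1/\lambda$, using (3.1) and $r-1\le\sqrt\Delta\le r-P$. This gives
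$$
e^{-\int u\,{\rm d}x}\le\lambda(\lambda+1-P)^2,\qquad\lambda^2\!\int\frac{{\rm d}x}u\le\lambda^2\!\int_\lambda^{1/\lambda}\frac{(1+\xi)^4}{\xi^3}\,{\rm d}\xi\le1+8\lambda+12\lambda^2\ln\frac1\lambda<\ln3.
$$
As $3e^{3.2}<75$, we obtain
$$
\Gamma_{sl}\le60\,Q(\omega/k)^{2k},\qquad Q(\lambda)=75\lambda(\lambda+1-P)^2<10^{-4}. \tag{D.1}
$$

**Upper bound.** Take $M=10^{17}\,{\rm g}/\varepsilon$ and split the spectrum at $\omega=58T$. This energy is below both $0.01/r_+$ and $100$ MeV.

Below it only light species are emitted. The lowest fermionic modes have $k=1$ and total multiplicity $20$, and all other modes have $k\ge\sqrt2$. By (D.1), the sum over species and modes is at most $21\times60\,Q(\omega)^2$. Since $\int_0^\infty\xi^3(\xi+6.3)^4(e^\xi-1)^{-1}{\rm d}\xi<10^5$, this part of the luminosity satisfies
$$
\frac{\mathcal L_<}M\le\frac{1.13\times10^{11}\,T^8r_+^6}M\le\frac{4.8\times10^7}{\varepsilon^8M^3}<3\times10^{-31}\,{\rm s}^{-1}.
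$$

Above $58T$ we use $\Gamma_{sl}\le1$ for $l<100\omega+1$ and (D.1) for the other modes. This gives $\sum_l(2l+1)\Gamma_{sl}\le(100\omega+3)^2$, and so
$$
\mathcal L_>\le\frac{200\,T^2}{2\pi}\int_{58}^\infty\frac{\xi\,(3+\xi/62)^2}{e^\xi-1}\,{\rm d}\xi<\frac{200\,T^2}{2\pi}\,10^3e^{-58}<10\ {\rm MeV\,s^{-1}}.
$$
Since $M\ge10^5\,{\rm g}>5.6\times10^{31}$ MeV, we have $\mathcal L_>/M<2\times10^{-31}\,{\rm s}^{-1}$. The first implication follows.

**Lower bound.** For the scalar monopole, write the ingoing solution as $Z=rR$. Then $\partial_x^2R+(2f/r)\partial_xR+\omega^2R=0$, so $|R|^2+|\partial_xR|^2/\omega^2$ decreases from its horizon value $2$.

For $\omega<1$ this gives $\mathcal E=|Z|^2+|\partial_xZ|^2/\omega^2\le8/\omega^2$ at $r=1/\omega$. Beyond that radius $\int V{\rm d}x\le\omega^2$, so $\mathcal E(+\infty)\le8e^\omega/\omega^2$. As $\mathcal E(+\infty)=4/\Gamma_{00}-2$, we obtain $\Gamma_{00}>\omega^2/6$.

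At $M=10^{16}\,{\rm g}/\varepsilon$ we have $m_{\pi^0}/T<8.1$ and $1/(Tr_+)>10^3$. Therefore
$$
\frac{\mathcal L_{\pi^0}}M\ge\frac{r_+^2T^4}{12\pi M}\int_{8.1}^{10^3}\xi^3e^{-\xi}\,{\rm d}\xi\ge\frac{0.23\,r_+^2T^4}{12\pi M}\ge\frac{2.4\times10^{-4}}{\varepsilon^4M^3}>\frac{4\times10^{-23}}\varepsilon\,{\rm s}^{-1}.\qquad∎
$$
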